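# Exact synchronization thresholds for two-state stochastic oscillators with a state-dependent refractory period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical coupling $a_c$ of the Escaff–Harbola–Lindenberg model of globally coupled two-state units, for both short and long refractory periods. It was previously known only numerically, at one value of the refractory scale $\tau_0$. We prove that $a_c=\ln\tau_0$ for $\tau_0\le e^{-1/2}$ and that $a_c\sim-\tau_0/(2e^2\ln\tau_0)$ as $\tau_0\to\infty$. Sustained oscillations occur for some $\tau_0$ if and only if the coupling $a\le0$ satisfies $a<-1/2$. For every $\tau_0$, strong coupling produces an attracting cycle that coexists with a nonlinearly stable quiescent state.

## I. INTRODUCTION

Units that switch on at random and then rest for a while are a common idealization of neurons and other excitable elements. Large arrays of them can develop a collective rhythm. Memoryless units need at least three states to do so [1], whereas two states suffice in the presence of delays or fixed waiting times [2,3]. In these examples the rhythm is usually located through a linear instability of the stationary state.

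Escaff, Harbola and Lindenberg (EHL) [4] found a different route. In their model a unit passes from state 1 to state 2 at rate $\gamma$ and returns when its age in state 2 reaches $\tau$. Both depend on the fraction $P$ of units in state 2:

$$\gamma(P)=e^{a(2P-1)},\qquad \tau(P)=\tau_0P(1-P),\qquad a\le 0. \tag{1}$$

EHL showed that there is no Hopf bifurcation. For $\tau_0=2$ they found numerically a discontinuous limit cycle, born in a saddle-node bifurcation at $a_c\approx-1.42$. To our knowledge, neither a proof that this cycle exists nor the dependence of $a_c$ on $\tau_0$ has been given.

The closest rigorous work concerns the time-elapsed neuron model, in which the refractory period depends on the firing rate. Pakdaman, Perthame and Salort [5] proved relaxation at weak coupling and built discontinuous periodic solutions for a specially designed refractory function; see also [6]. The stability of those solutions is listed as open in the review [7]. These results do not apply to Eq. (1).

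We work in the limit of infinitely many units. A *cycle* is a periodic solution with one jump per period, as in [4]; the precise definition is in Sec. II A. Let $a_c(\tau_0)$ be the supremum of the couplings for which a cycle exists. We prove four results.

1. If $a\ge-1/2$, every solution tends to a constant, whatever $\tau_0$. For each $a<-1/2$ there is an interval of $\tau_0$ with an explicit attracting cycle.
2. For $\tau_0\le e^{-1/2}$, $a_c=\ln\tau_0$ exactly. For larger $\tau_0$, $-\infty<a_c<-1/2$.
3. As $\tau_0\to\infty$,
$$a_c(\tau_0)=-\,[1+o(1)]\,\frac{\tau_0}{2e^2\ln\tau_0}, \tag{2}$$
and cycles exist for all stronger couplings, up to the same relative accuracy.
4. For each $\tau_0$ and all sufficiently negative $a$, one cycle attracts, exponentially fast, every initial state with $P\le|a|^{-3/2}$. The quiescent state is nonlinearly stable whenever it is nonzero, so the two coexist.

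Section II reformulates the dynamics and treats the quiescent state. Section III locates the transition. Section IV constructs an exact one-dimensional Poincaré map at strong coupling, and Sec. V concludes. Six elementary properties of solutions are proved in the Appendix.

## II. THE MODEL

### A. The coupled array in arrival coordinates

Put $b=-a$. The flux into state 2 is $\gamma(P)(1-P)$. We use its reciprocal $G$ and two related functions:

$$G(x)=\frac{e^{b(2x-1)}}{1-x},\qquad \Gamma(x)=\int_0^xG,\qquad \Phi=\Gamma-\tau. \tag{3}$$

The function $G$ is increasing and strictly convex, and $\Phi$ is strictly convex. For $\tau_0>e^{-b}$ we define three levels.

- The minimum point $c\in(0,1/2)$ of $\Phi$, where $G(c)=\tau'(c)$.
- The quiescent value $P^*>c$, where $G(P^*)=\tau_0(1-P^*)$.
- For $0\le p<c$, the point $y_p>c$ with $\Phi(y_p)=\Phi(p)$. We write $\bar P=y_0$.

For $\tau_0\le e^{-b}$ we set $c=0$.

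Label the units entering state 2 by the cumulative inflow $m$. Similar changes of clock are used for integrate-and-fire networks [8,9]. Let $T(m)$ be the arrival time of label $m$, and let $u(m)$ be the value of $P$ at that time. Then $T'=G(u)$.

Units leave in order of arrival. The oldest label present, $r(m)=m-u(m)$, is therefore nondecreasing, and we take it left-continuous. Define

$$H_m(s)=T(m)-T(m-s)-\tau(s). \tag{4}$$

This is the amount by which the oldest unit would be overdue if only the youngest fraction $s$ remained. Its derivative is

$$H_m'(s)=G(u(m-s))-\tau'(s). \tag{5}$$

A *solution* obeys three rules.

- **(i)** No unit overstays: $H_m(u(m))\le0$.
- **(ii)** A jump removes only units that are due. It requires $u(m)\ge c$ and $H_m\ge0$ on $[u(m+),u(m)]$.
- **(iii)** No unit leaves unless forced to. If $u(m+)<c$ or $H_m(u(m+))<0$, then $r$ is constant just after $m$.

The level $c$ appears because, with $r$ frozen, $H_m(u(m))$ changes at the rate $\Phi'(u)$, which is negative for $u<c$. These rules express the EHL prescription. Rule (iii) discards artifacts such as $P\equiv0$ when $\tau_0>e^{-b}$. Rule (ii) is analogous to the cascade condition of [10].

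An initial state consists of $u$ and a continuous increasing $T$ on the labels present, subject to (i). All initial units are gone by time $\tau_0/4$, and we call later labels *late*. No general existence or uniqueness theorem is needed below. The convergence statements hold for every solution, and the oscillating solutions are constructed.

A *cycle* is a solution with periodic $u$ and one jump per period, starting strictly above $c$. By (ii), the last requirement excludes only a borderline case.

### B. Generic features of the dynamics

Following EHL, we speak of **regime A** when $r$ is constant, so that $u'=1$. We speak of **regime B** when $u$ is continuous and $H_m(u(m))=0$. The following properties are proved in the Appendix.

**F1.** For $s>0$, $u(m+s)\le u(m+)+s$. At late labels $u\le\bar P$.

**F2.** Only a jump can take $u$ from $[c,1)$ to below $c$. If $u(m+)=p<c$, regime A lasts at least until $u=y_p$.

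**F3.** At a jump from $y$, $H_m$ vanishes at both ends of the jump. At a late jump, $x=u(r(m)+)$ satisfies $G(x)\le\tau'(y)$.

**F4.** While $u$ is continuous and at least $c$, regime B persists once entered. With $y=u(m)$ and $x=u(r(m))$,

$$\Phi'(y)\,dy=dT(r)-G(y)\,dr=[G(x)-G(y)]\,dr. \tag{6}$$

The second form holds once the initial units have left.

**F5.** If $y>c$, $H_m(y)=0$ and $H_m>0$ just below $y$, then $u(m+)\neq y$.

**F6.** Suppose that $H_m(y)=0$, $H_m(s_0)\ge0$, and $u(m-s)=x+y-s$ for $s_0<s<y$. Suppose also that either $G(x)<\tau'(y)$, or $G(x)=\tau'(y)$ and $G'(x)<2\tau_0$. Then $H_m>0$ on $(s_0,y)$.

Integrating Eq. (3) also gives $\Gamma(1/2)\le1/b$ and, for $d\geq0$,

$$\Gamma(\tfrac12+d)-\Gamma(\tfrac12)\ge\frac{e^{2bd}-1}{b},\qquad \Gamma(\tfrac12+d)\le\frac{2e^{2bd}}{b}\quad(d\le\tfrac14). \tag{7}$$

### C. The stationary solution and its basin

If $\tau_0\le e^{-b}$, then $G\ge\tau_0$. At late labels $H_m(s)>0$ for all $s>0$, so $u=0$. From now on we assume $\tau_0>e^{-b}$.

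*Every solution that eventually stays in $u\ge c$ converges to $P^*$.*

To see this, note that F3 excludes jumps at large labels. Regime A cannot last forever, so by F4 the solution ends up in regime B. Let $\Psi'=2G\Phi'-G^2$ and

$$E=\Psi(y)+\int_r^mG(u)^2\,dm' ,$$

a quadratic functional of the relative-entropy type [11]. Using $dm=dr+dy$ and Eq. (6),

$$dE=-[G(x)-G(y)]^2\,dr .$$

By F1, $E$ is bounded, so $G(x)-G(y)$ is square integrable in $r$. By Eq. (6) and the Cauchy–Schwarz inequality, the variation of $\Phi(y)$ over $r$-intervals of unit length tends to zero. Since $\Phi$ has a continuous inverse on $[c,\bar P]$, the oscillation of $u$ over $[r(m),m]$ tends to zero. The identity $H_m(u(m))=0$ then gives $uG(u)-\tau(u)\to0$, that is, $u\to P^*$.

*The quiescent state is nonlinearly stable.*

Suppose $u\ge q>c$ on an interval $[r(m),m]$. While $u$ remains above $c$ on the labels present, F3 forbids jumps. In regime A, $u$ increases. In regime B, Eq. (6) prevents $y$ from decreasing when $y<q\le x$. Hence $u\ge q$ forever, and $u\to P^*$. Rule (i) also gives $u\le1-G(q)/\tau_0$, and this bound tends to $P^*$ as $q\uparrow P^*$.

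## III. SYNCHRONIZATION

### A. Weak coupling

*Every solution converges to $P^*$ if*

$$\int_c^{2c}G<\tau(c). \tag{8}$$

Since $\tau(c)=cG(c)+\tau_0c^2$ and $G$ is convex, Eq. (8) implies $G'(c)<2\tau_0$. Suppose that a late jump goes from $y\ge c$ to a value below $c$. Let $v=u((m-c)+)$.

If $v\le c$, then F1 gives $H_m(c)\le\int_c^{2c}G-\tau(c)<0$. This contradicts (ii).

If $v>c$, then F1 gives $u(m-s)>2c-s$ for $c\le s\le y$. By convexity,

$$G(u(m-s))>G(c)-G'(c)(s-c)\ge\tau'(s).$$

The inequality $G(u(m-s))>\tau'(s)$ also holds for $s$ slightly below $c$. So $H_m$ increases strictly up to $H_m(y)=0$ and is negative just below $c$. This again contradicts (ii).

By F2, $u$ therefore reaches $c$ and never returns below it. Section II C gives convergence.

The trapezoid rule overestimates the integral in Eq. (8). Using $\tau_0=G(c)/(1-2c)$, we find that Eq. (8) holds whenever

$$e^{2bc}<\frac1{1-c}.$$

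This is true for all $b\le1/2$, which proves the first half of result 1. If $\tau_0>e^{-1/2}$, then $c>0$ at $b=1/2$, and the inequality persists for slightly larger $b$. Hence $a_c<-1/2$ for such $\tau_0$.

### B. An exact cycle, and short refractory periods

*Suppose that*

$$G(0)<\tau'(\bar P). \tag{9}$$

*Then there is a cycle of period $\tau(\bar P)$ in which $P=\Gamma^{-1}(t)$ rises from $0$ to $\bar P$ and state 2 then empties at once. Every initial state with sufficiently small $P$ lands exactly on this cycle after one oscillation.*

Start from $u=0$. By F2, regime A lasts until $u=\bar P$. At that point $H_m$ equals

$$h(s)=\Gamma(\bar P)-\Gamma(\bar P-s)-\tau(s).$$

By F6 with $x=s_0=0$, $h$ is positive on $(0,\bar P)$. By F5 and F3 the solution jumps to $0$, which closes the cycle. The derivative $h'$ is convex, has zero integral and is negative at $\bar P$, so $h'(0)>0$.

Now start with a small fraction $p$, labelled by $[0,p]$, with arbitrary admissible ages. Let $m_0=\sup\{m:r(m)\le p\}$. On $[p,m_0]$ we have $m-p\le u(m)\le m$. Rules (ii) and (iii) give $m_0\ge c$ and $H_{m_0}(m_0-p)\ge0$. Together with (i), this yields

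$$\Gamma(m_0)\ge\tau(m_0)-O(p),\qquad \Gamma(m_0-p)\le\tau(m_0-p)+O(p).$$

Hence $m_0=\bar P+O(p)$, and $H_{m_0}'=h'+O(p)$.

Recall that $h>0$ inside its interval, $h'(0)>0$ and $h'(\bar P)<0$. For small $p$ it follows that $H_{m_0}>0$ on $(0,m_0-p)$. So $u(m_0+)$ is either $m_0-p$ or $0$, and F5 excludes the former. The reset is complete, as claimed.

It remains to see when Eq. (9) holds. Put $\beta=b+\ln\tau_0>0$ and $\hat y=(1-e^{-\beta})/2$. Then Eq. (9) is equivalent to $\bar P<\hat y$, that is, to $\Gamma(\hat y)>\tau(\hat y)$.

Assume $b\ge\frac12+\beta$. Then $G(x)\ge G(0)e^{2(1+\beta)x}$. With $\zeta=(1+\beta)(1-e^{-\beta})$,

$$\frac{\Gamma(\hat y)}{\hat y\,G(0)}\ge\frac{e^\zeta-1}{\zeta}=1+\frac\beta2+\frac{5\beta^2}{12}+O(\beta^3),$$

$$\frac{\tau(\hat y)}{\hat y\,G(0)}=\frac{1+e^\beta}2=1+\frac\beta2+\frac{\beta^2}{4}+O(\beta^3).$$

So Eq. (9) holds for all sufficiently small $\beta>0$.

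For any $b>1/2$, this gives an interval of $\tau_0$ just above $e^{-b}$, which completes result 1.

For $\tau_0\le e^{-1/2}$, the assumption $b\ge\frac12+\beta$ is automatic. Cycles then exist just beyond $b=-\ln\tau_0$, and by Sec. II C none exist at or before it. Thus

$$a_c=\ln\tau_0\qquad(\tau_0\le e^{-1/2}).$$

Expanding $\Phi(\bar P)=0$ gives the amplitude $\bar P=\beta/(b+\frac32)+O(\beta^2)$. In this range the cycle grows continuously out of $P=0$, in contrast with the finite-amplitude onset observed at $\tau_0=2$.

### C. Long refractory periods: a necessary condition

Write $\lambda=\ln\tau_0$. Consider a sequence of cycles with $\tau_0\to\infty$. We show that $b\ge[1-o(1)]\,\tau_0/(2e^2\lambda)$. We may assume $b\le\tau_0/\lambda$, since otherwise there is nothing to prove.

**Structure of a cycle.** Let the periods be $\Lambda$ in the label and $\Theta$ in time. Place a jump, from $y_f>c$ to $p$, at $m=0$. Section II C shows that $p<c$.

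By F2 and F4, regime A occupies $(0,y_p-p]$. Regime B, with $u\ge c$, occupies the rest of the period. The maximum of $u$ is $y_p$. Indeed, by Eq. (6), the distance of $y$ from a larger maximum could decay at most exponentially in $r$, and so could not reach zero.

By F3, $y_f<1/2$ and $x_f=u(r(0)+)<c$. Values below $c$ occur only in regime A. Hence, for some integer $j\ge1$,

$$K\equiv j\Lambda=x_f+y_f-p,\qquad j\Theta=\tau(y_f)+\Gamma(x_f)-\Gamma(p). \tag{10}$$

Set $\sigma=\frac12-p$, $k=K-\frac12$, and

$$\delta(y)=j\Theta-\tau(y)=\delta(\tfrac12)+\tau_0(y-\tfrac12)^2 .$$

Since $G(c)\le2$, we have $\frac12-c\le1/\tau_0$. Equation (10) then gives $-1/\tau_0\le\delta(\frac12)\le2\sigma$. By periodicity, the regime B condition becomes

$$T(m+K-u(m))-T(m)=\delta(u(m)). \tag{11}$$

**The peak is high.** If $G'(y_p)<2\tau_0$, then F1 and Eq. (5) make $H_0$ strictly convex. It would then be negative between its zeros $p$ and $y_f$, contrary to (ii). Therefore

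$$G(y_p)\Big[2b+\frac1{1-y_p}\Big]\ge2\tau_0 .$$

As $G'(1/2)=4b+4<2\tau_0$, we have $y_p>1/2$, and so $1/(1-y_p)\le G(y_p)$. Since $b\le\tau_0/\lambda$, it follows that $G(y_p)\to\infty$.

**Lower bound on $k$.** Define $q=\frac12+v\in(\frac12,y_p)$ by $G(q)=2e^2$, that is, $e^{2bv}=e^2(1-2v)$. This forces $v\ge1/(b+4)$. Hence $\tau_0v\to\infty$ and $\delta(q)\ge[1-o(1)]\tau_0v^2>0$.

Let $m$ be the last point of regime B in $(0,\Lambda]$ at which $u=q$. Then $u\le q$ from $m$ up to $\Lambda+q-p$. This range contains $m+K-q$, because $x_f+y_f\le2q$. Equation (11) therefore gives $(K-q)G(q)\ge\delta(q)$.

Since $k\le1/2$, we obtain $v=O(\tau_0^{-1/2})$, and hence $bv\to1$. Thus $b\ge\mathrm{const}\times\sqrt{\tau_0}$, and

$$k\ge[1-o(1)]\,\frac{\tau_0}{2e^2b^2}. \tag{12}$$

**Upper bound on $k$.** Let $d=y_p-\frac12$ and $\mu=K-y_p$, so that $k=d+\mu$. Suppose $\mu>0$.

The number $s=p+\mu=x_f+y_f-y_p$ lies in $(p,y_f)$. The label $-s$ is the end of an A regime $j$ periods earlier. Rule (ii) therefore gives

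$$0\le H_0(s)=\delta(y_p)+\tau(p)-\tau(s).$$

Because $1-s\ge y_p$, we have $\tau(s)-\tau(p)\ge\tau_0\mu(\sigma+d)$. So, whatever the sign of $\mu$,

$$k\le d+\frac{d^2}{\sigma+d}+\frac2{\tau_0}.$$

Next, $\Gamma(y_p)-\Gamma(p)=\tau(y_p)-\tau(p)\le\tau_0\sigma^2$. By Eq. (7), $e^{2bd}\le1+b\tau_0\sigma^2$, and in particular $d\le\lambda/b$. There are two cases.

- If $\sigma\ge\lambda d$, then $k\le d(1+1/\lambda)+2/\tau_0$.
- If $\sigma<\lambda d$, then $e^{2bd}\le1+\tau_0\lambda^4/b\le\tau_0$. Hence $k\le2d+2/\tau_0\le\lambda/b+2/\tau_0$.

In both cases

$$k\le[1+o(1)]\,\lambda/b. \tag{13}$$

Equations (12) and (13) give the claimed bound on $b$.

### D. Long refractory periods: construction of the cycle

Fix $\eta>0$, take $\tau_0$ large, and let $b\ge(1+\eta)\tau_0/(2e^2\lambda)$. We construct a cycle with $j=1$ by solving Eq. (11) backward from the jump. All estimates are uniform in $b$.

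In this range $b$ is large, $\lambda=O(\ln b)$, and $\ln(b\tau_0)\ge[2-o(1)]\lambda$. Put $\epsilon=be^{-b/2}$, so that $G$ and $G'$ are $O(\epsilon)$ on $[0,1/4]$.

For $p\in[0,1/8]$ let $d=y_p-\frac12$. The relation $\Gamma(y_p)-\Gamma(p)=\tau_0[(\frac12-p)^2-d^2]$ and Eq. (7) give

$$2bd=\ln(b\tau_0)+O(1). \tag{14}$$

**Trial profiles.** Choose $p\in[0,1/8]$ and $\theta\in[1,2]$, and set $\Lambda=\frac12+\theta d$. The equations

$$G(x_f)=\tau'(y_f),\qquad x_f+y_f=\Lambda+p$$

have a unique solution with $p<x_f<1/4$, and $y_f=\frac12-O(\epsilon)>c$. Define $\Theta$ by Eq. (10) with $j=1$. Then $\delta(\frac12)=O(\epsilon)$, and so $\delta(\Lambda)>0$.

For $m>0$ set $u=p+m$. For $m\le0$ define $u$ parametrically, with $w$ decreasing from $x_f-p$:

$$\frac{dy}{dw}=\frac{G(u(w))-G(y)}{\Phi'(y)},\quad y(x_f-p)=y_f,\quad m=w+y-\Lambda,\quad u(m)=y. \tag{15}$$

Let $T'=G(u)$ and $T(0)=0$. Differentiation shows that Eq. (15) preserves the identity

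$$T(w)-T(m)=\delta(y), \tag{16}$$

which holds initially.

We check that the construction is well defined. We have $dm/dw=D/\Phi'(y)$, where $D=G(u(w))-\tau'(y)$.

- For $w>0$, $u(w)<c<y$, so $y$ increases as $w$ decreases. At any zero of $D$, $dD/dw=G'(p+w)-2\tau_0<0$. Hence $D>0$ after the starting point.
- For $w\le0$, and as long as $y<\Lambda$, $u(w)$ is an earlier value of $y$. So $y$ keeps increasing, and $D\ge\Phi'(y_f)>0$.
- Equation (16) gives $\delta(y)\le(\Lambda-y)G(\Lambda)$. Since $\delta(\Lambda)>0$, the lag $w-m=\Lambda-y$ stays bounded away from zero.

The method of steps therefore defines a continuous decreasing $u$ on $(-\infty,0]$, which depends continuously on $(p,\theta)$.

The function $H(s)=-T(-s)-\tau(s)$ is strictly convex, with $H(0)=0$ and $H(1)>0$. Let $\pi$ be its largest zero in $[0,1)$, and let $Y$ be the value of $y$ at $w=-\pi$. Both are continuous in $(p,\theta)$. The profile closes into a cycle if $\pi=p$ and $Y=y_p$.

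**First claim: $\pi<1/8$.** We first show that, for some $\eta'>0$ depending only on $\eta$,

$$\delta(y)\le(1-\eta')(\Lambda-y)G(y)\quad\text{whenever } y\ge y_f \text{ and } G(y)<2\tau_0. \tag{17}$$

For $y\le1/2$ the left side is $O(\epsilon)$, while $(\Lambda-y)G(y)\ge d$. For $y>1/2$ put $z=b(2y-1)$, so that $z<\lambda$. Then

$$\frac{\delta(y)}{(\Lambda-y)G(y)}\le\frac{\tau_0}{4b}\,\frac{z^2e^{-z}}{2bd-z}+o(1).$$

For $z\le\sqrt\lambda$, we use $z^2e^{-z}\le4/e^2$ and Eq. (14) to bound this by $[1+o(1)]/(1+\eta)$. For $\sqrt\lambda<z<\lambda$, we have $2bd-z\ge[1-o(1)]\lambda$, and the ratio tends to zero. This proves Eq. (17).

For $w\le0$, Eq. (16) and monotonicity give $(\Lambda-y)G(u(w))\le\delta(y)$. By Eq. (17), each step from $w$ back to $m$ multiplies $G(u)$ by at least $1/(1-\eta')$, until $G(u)\ge2\tau_0$. This takes $O(\ln b)$ steps, each of length $O(b^{-1}\ln b)$. Hence $G(u(-1/16))\ge2\tau_0$, so $H(1/8)>0$ and $\pi<1/8$.

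**Second claim: $Y<y_p$ at $\theta=1$, and $Y>y_p$ at $\theta=2$.** At $\theta=1$ we have $Y<\Lambda=y_p$. At $\theta=2$, convexity gives $G(u(-\pi))\ge\tau_0(1-\pi)$. Equation (16) then yields

$$\tfrac78\tau_0(\Lambda-Y)\le\delta(Y)\le4\tau_0d^2+O(\epsilon).$$

So $\Lambda-Y<d$, which means $Y>y_p$.

The Poincaré–Miranda theorem states that two continuous functions on a rectangle have a common zero if the first has weakly opposite signs on one pair of opposite sides and the second on the other pair. By the two claims, it applies to $\pi-p$ and $Y-y_p$.

**Closing the cycle.** At the common zero, $w=-p$ corresponds to $m_1=y_p-p-\Lambda<-p$, and $u(m_1)=y_p$. Extend $u$ periodically from $(m_1,m_1+\Lambda]$. Equation (16) and $T(-p)=-\tau(p)$ show that the time period is $\Theta$.

On $[m_1,0]$, Eq. (16) is then the regime B condition, with $r=w-\Lambda$ increasing. On $(0,y_p-p]$ we have regime A, with $H_m(u)=\Phi(u)-\Phi(p)\le0$.

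Finally, consider the jump at $m=0$. We have $H_0\ge0$ on $[p,-m_1]$ by convexity, and on $[-m_1,y_f]$ by F6. So rules (i)–(iii) all hold.

Together with Sec. III C, this proves result 3. The factor $e^2$ in Eq. (2) comes from the maximum of $z^2e^{-z}$, a tangency condition reminiscent of the Chapman–Jouguet condition for detonations.

## IV. POINCARÉ MAP FOR THE OSCILLATORY STATE

EHL followed the fraction $p$ left after each jump. The subsequent motion also depends on the ages of those units. We use a different section, on which one number determines the next return exactly.

Fix $\tau_0$ and let $b\to\infty$. Constants may now depend on $\tau_0$. Put $\bar p=b^{-3/2}$ and again $\epsilon=be^{-b/2}$. By Eq. (7), $\bar P=\frac12+[\ln b+O(1)]/(2b)$. Define

$$J=\{\xi>c:\ |\Phi(\xi)|\le b^{-1/4}\}.$$

On this interval $\xi=\bar P+O(b^{-5/4})$, and $G$ and $\Phi'$ are of order $b$.

**From the initial state to the section.** Take any initial state with $u=p\le\bar p$. Label its units by $[0,p]$, and choose the time origin so that $T(p)=\Gamma(p)$. Regime A has $u=m$ and $T=\Gamma$, and it ends when $\Phi(u)=T(0)$. On $[0,\bar p]$ we have $T=O(\bar p)$.

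No jump can start above $1/2$, because $H_m$ is strictly increasing there. Integrating Eq. (6) gives

$$\Phi(y)=T(r)-Z(r),\qquad Z'=G\big(\Phi^{-1}(T-Z)\big),\qquad Z(0)=0, \tag{18}$$

where $\Phi^{-1}$ is the branch above $c$. While $y\in J$ and $r\le\bar p$, we have $Z=O(b^{-1/2})$, so $y$ cannot leave $J$. Our section variable is $\xi=y|_{r=\bar p}\in J$.

**From the section to the jump.** For $r\ge\bar p$ the departing units arrived in regime A, so $x=r$. Equation (6) becomes the ordinary differential equation

$$\frac{dr}{dy}=-1-\frac{D}{G(y)-G(r)},\qquad D=G(r)-\tau'(y),\qquad r(\xi)=\bar p. \tag{19}$$

By F3 there is no jump while $D>0$.

As long as $D>0$ and $r\le1/4$, we have $y>\frac12-O(\epsilon)$, $G(y)\ge1$ and $D=O(b^{-1}\ln b)$. Thus $dr/dy=-1+o(1)$, and $r$ remains $O(b^{-1}\ln b)$. Moreover $dD/dy=2\tau_0+o(1)$. So $D$ vanishes at some $y_f=\frac12-O(\epsilon)>c$, and

$$\tau_0(y-y_f)\le D\le3\tau_0(y-y_f).$$

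The fraction of units that arrive while $u$ falls from $y$ to $y_f$ is

$$s(y)=\int_{y_f}^y\frac{D}{G(y')-G(r)}\,dy'. \tag{20}$$

Since $G(y')\ge e^{2b(y'-y_f)}$, we have $s(\xi)=O(b^{-2})$. The fall from $\xi$ takes a time at least $\tau(y_f)-\tau(\xi)$. This is of order $b^{-2}\ln^2b$, which exceeds $\tau(s(\xi))$.

When $y$ reaches $y_f$, we therefore have $H_m(s(\xi))>0$. For larger $s$, $H_m$ increases over the remaining regime B arrivals, because they have $G(u)>\tau_0$. By F6 it stays positive over the regime A arrivals, up to $y_f$. On $[0,s(\xi)]$ it is strictly convex.

By F5 and F3, the solution jumps to the largest zero $p'$ of $H_m$ in $[0,s(\xi))$. In particular $p'<\bar p$. All surviving units arrived after the section was crossed, so their ages depend on $\xi$ alone. We thus obtain an exact map $\xi'=f(\xi)$ of $J$ into itself.

**The map is a contraction.** The variational equation of Eq. (19) has coefficient $O(\epsilon)$, so $\partial_\xi r=O(1)$ at fixed $y$. The integrand of Eq. (20) then has $\xi$-derivative $O(\epsilon)$, and it vanishes at $y_f$. Hence

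$$\partial_\xi s=O(\epsilon)(y-y_f),\qquad \partial_ys\ge\mathrm{const}\times(y-y_f)/b .$$

At fixed $s$, it follows that $\partial_\xi y=O(b\epsilon)$ and $\partial_\xi G(y)=O(b^3\epsilon)$.

The function $H_m(s)/s$ is the mean of $G(y)$ over $[0,s]$, minus $\tau_0(1-s)$. It increases in $s$ with slope at least $\tau_0$, and it is $O(b^3\epsilon)$-Lipschitz in $\xi$. So $p'$ is $O(b^3\epsilon)$-Lipschitz in $\xi$. Since $T'=O(b)$, the new function $T$ on $[0,\bar p]$ is $O(b^4\epsilon)$-Lipschitz in $\xi$ in the supremum norm.

In Eq. (18), $Z'$ is an increasing function of $T-Z$. By comparison, changing $T$ by at most $\Delta$ changes $Z$ by at most $\Delta$, and so changes $\Phi(\xi')$ by at most $2\Delta$. The Lipschitz constant of $f$ is therefore $O(b^5e^{-b/2})$.

For large $b$, $f$ has a unique fixed point, which is a cycle. Every initial state with $P\le b^{-3/2}$ converges to it geometrically. This includes the state with all units in state 1, and the cycle's own state just after the jump. With Sec. II C, this proves result 4, and it also gives the finiteness of $a_c$ in result 2.

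For $\tau_0<2$ more is true. Then $G(y_f)>\tau_0$ for large $b$, so $p'=0$ and the cycle is reached after a single oscillation.

## V. CONCLUSIONS

The coexistence of synchrony and quiescence reported by EHL holds rigorously, at strong coupling, for every refractory scale. The critical coupling is exactly $\ln\tau_0$ up to $\tau_0=e^{-1/2}$, where its magnitude takes its smallest value, $1/2$. For large $\tau_0$ it follows Eq. (2). In the first range the oscillation sets in continuously.

Several questions remain. We have no formula for $a_c$ at intermediate $\tau_0$, so the value $-1.42$ and the saddle-node character of the transition at $\tau_0=2$ remain numerical results. Equation (2) concerns the existence of cycles with one jump per period. We have not proved their stability near that boundary, nor excluded more complicated oscillations on its weak-coupling side. Fluctuations in finite arrays are not treated.

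## APPENDIX: ELEMENTARY PROPERTIES OF SOLUTIONS

A continuous function that is constant just to the right of each point of an interval is constant on that interval. By (ii) and (iii), $r$ is therefore constant on any interval where $u<c$, and on any interval where $H_m(u(m))<0$. In regime A, $H_m(u(m))-\Phi(u(m))$ is constant.

**F1.** The first statement says that $r$ is nondecreasing. It gives $u(m-s)\ge u(m)-s$. At late labels, (i) then yields $\Gamma(u)\le T(m)-T(m-u)\le\tau(u)$, so $u\le\bar P$.

**F2.** On an interval where $u<c$, $u$ increases. Such an interval therefore cannot be entered continuously from above. Starting from $p<c$, we have $H_m(u)\le\Phi(u)-\Phi(p)<0$ for $p<u<y_p$, so regime A continues until $u=y_p$.

**F3.** Rule (i) holds at $m$ and, by continuity, at $m+$. With (ii), this gives $H_m=0$ at both ends. Since $H_m\ge0$ just below $y$, its left derivative $G(x)-\tau'(y)$ at $y$ is nonpositive.

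**F4.** On an interval where $H_m(u(m))<0$ and $u\ge c$, we are in regime A and $H_m(u(m))$ increases. Such an interval cannot begin at the value zero. Equation (6) is the differential of $T(m)-T(r)=\tau(y)$, with $dm=dr+dy$. All these functions are continuous and of bounded variation, so the chain rule applies.

**F5.** Suppose $u(m+)=y$. For $m'$ slightly above $m$, put $r'=r(m')$. Then

$$H_{m'}(u(m'))=H_m(m-r')+\int_m^{m'}\big[G(u(m''))-\tau'(m''-r')\big]\,dm''.$$

The first term is nonnegative, and the integrand is close to $\Phi'(y)>0$. This contradicts (i).

**F6.** On $(s_0,y)$, $H_m'(s)=G(x+y-s)-\tau'(s)$ is strictly convex. Under either hypothesis it is negative just below $y$. It therefore changes sign at most once, from positive to negative. Since $H_m(s_0)\ge0=H_m(y)$, we conclude that $H_m>0$ on $(s_0,y)$.
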